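\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\grank}{grank}
\DeclareMathOperator{\mtrank}{mtrank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\title{On the number of typical ranks of real 3-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that real tensors of format $a\times b\times c$, $a\le b\le c$, have at
most $2a$ typical ranks, however large $b$ and $c$ are. If $c\ge ab/k$ for an
integer $k$, they have at most $k(k+7)$ typical ranks. In the range
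$c\le(a-1)(b-1)$ the same quantities bound the excess of every typical rank over
the parameter count $abc/(a+b+c-2)$. The proofs use vector bundles on a real
elliptic curve to reduce the search for a real decomposition to linear algebra.
\end{abstract}

\section{Introduction}

Almost all complex tensors of format $a\times b\times c$ have the same rank
$\grank(a,b,c)$. Over $\R$ several ranks, called \emph{typical}, may occur on
open sets. Friedland \cite{Fr} proved that they fill an interval of integers,
from $\grank(a,b,c)$ to a number $\mtrank(a,b,c)$, and that this interval has
more than one element for the formats $m\times m\times((m-1)^2+1)$. He left open
how long it can be, and in particular whether $\mtrank\le\grank+1$ always holds.

An upper bound on $\mtrank$ needs more than a count of dimensions. To bound
$\grank$ one has to find one decomposition at which a Jacobian matrix has full
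rank. To bound $\mtrank$ one has to find, for almost \emph{every} real tensor, a
\emph{real} solution of a large system of cubic equations. Our purpose is to do
this with only a few more terms than the parameter count requires.

\begin{theo}\label{main}
Let $3\le a\le b\le c\le(a-1)(b-1)$ and $\rho=\frac{ab}{a+b+c-2}$. Then
\[
\frac{abc}{a+b+c-2}\le\grank(a,b,c)\le\mtrank(a,b,c)
<\frac{abc}{a+b+c-2}+\min\{2a,\ \rho(\rho+7)\}.
\]
\end{theo}

The formats not covered by the theorem are known to have at most two typical
ranks, see \S\ref{sec:known}. Since $\rho\le ab/c$, we obtain the following.

\begin{corol}\label{number}
For all $a\le b\le c$ the space $\R^{a\times b\times c}$ has at most $2a$
typical ranks. If $k$ is a positive integer and $c\ge ab/k$, it has at most
$k(k+7)$ typical ranks.
\end{corol}

Thus the number of typical ranks is bounded in terms of the smallest dimension
alone. For instance, all typical ranks of $3\times n\times n$ tensors are less
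than $\frac{3n}{2}+6$. We do not decide whether $\mtrank\le\grank+1$.

The paper is organized as follows. \S\ref{sec:basic} fixes notation and gives a
criterion for a bound on $\mtrank$. \S\ref{sec:known} lists earlier results.
\S\ref{sec:curve} contains the main step: a general real tensor is supported on
a real curve of small degree, which can be found by solving linear equations.
\S\ref{sec:tangent} studies the tangent spaces to the rank one tensors along
such a curve. Theorem \ref{main} is proved in \S\ref{sec:typical}. The facts on
vector bundles that we use are stated in the Appendix, and are quoted as
(A1)--(A6).

\section{Basic notions and preliminary results}\label{sec:basic}

Let $A,B,C$ be the complexifications of real vector spaces of dimensions
$a,b,c$. A property holds for a \emph{general} point of a vector space if it
holds outside a proper algebraic subset. We use repeatedly that a nonempty
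Zariski open subset of a complexified real vector space contains real points,
and that these are dense among all real points.

A real tensor has \emph{real border rank at most $r$} if it is a limit of sums
of $r$ real tensors of the form $x\otimes y\otimes z$. By
\cite[Theorem 7.1]{Fr}, $\mtrank(a,b,c)$ is the least $r$ such that every real
tensor in $A\otimes B\otimes C$ has real border rank at most $r$, and the
typical ranks are the integers in $[\grank,\mtrank]$. It is clearly enough to
test general real tensors. Projecting $C$ to a quotient shows that
$\mtrank(a,b,c)$ is nondecreasing in $c$. Finally, the rank one tensors form a
variety of dimension $a+b+c-2$, so $\grank(a,b,c)\ge abc/(a+b+c-2)$. Hence only
the last inequality of Theorem \ref{main} needs proof.

For $x\in A$, $y\in B$, $z\in C$ put
\[
T(x,y,z)=A\otimes y\otimes z+x\otimes B\otimes z+x\otimes y\otimes C .
\]
The next proposition is the classical device behind approximate algorithms, cf.\
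\cite{BCLR}.

\begin{prop}\label{zero}
Let $x_l\in A$, $y_l\in B$, $z_l\in C$, $l=1,\dots,r$, be real vectors with
$\sum_l x_l\otimes y_l\otimes z_l=0$. Then every real tensor
$\tau\in\sum_l T(x_l,y_l,z_l)$ has real border rank at most $r$.
\end{prop}

\begin{proof}
Write $\tau=\sum_l(x_l'\otimes y_l\otimes z_l+x_l\otimes y_l'\otimes z_l
+x_l\otimes y_l\otimes z_l')$. Taking real parts, we may assume that
$x_l',y_l',z_l'$ are real. Then
\[
\tau=\lim_{\epsilon\to0}\frac1\epsilon\sum_{l=1}^r
(x_l+\epsilon x_l')\otimes(y_l+\epsilon y_l')\otimes(z_l+\epsilon z_l').\qedhere
\]
\end{proof}

\section{Known results}\label{sec:known}

Assume $a\le b\le c$. For $a=1$ there is one typical rank, and for $a=2$ there
are at most two \cite{tBK}. For $c\ge ab$ the only typical rank is $ab$. Sumi,
Miyazaki and Sakata \cite[Theorem 8.1]{SMS17} proved that for $a\ge3$
\begin{equation}\label{unbal}
c\le\grank(a,b,c)\le\mtrank(a,b,c)\le c+1
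\quad\text{if }(a-1)(b-1)+1\le c\le ab .
\end{equation}
A geometric proof is due to Breiding, Eggleston and Rosana \cite{BER}. The
papers \cite{SMS17,SMS21} also extend Friedland's examples to many other formats
in the range \eqref{unbal}.

For arbitrary formats, Blekherman and Teitler \cite{BT} showed that every real
tensor has rank at most $2\grank(a,b,c)$. This bounds $\mtrank-\grank$ by
$\grank$, which is at least $ab/3$. For recent work on the maximal rank see
\cite{BM}. Note that the maximal rank is not within a function of $a$ of the
generic rank: already for $2\times n\times n$ tensors the difference is
$\lfloor n/2\rfloor$, see \cite[\S5]{Fr}.

Over $\C$, Friedland conjectured that $\grank=\lceil abc/(a+b+c-2)\rceil$ in the
range of Theorem \ref{main}, except for the formats $3\times n\times n$ with $n$
odd. This is known for several families \cite{Str,Lic,AOP}. Blomenhofer and
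Casarotti \cite{BC} proved for all formats that $\grank$ exceeds the parameter
count by at most $a+b+c-2$. These results concern the smallest typical rank
only.

\section{Real curves that support a tensor}\label{sec:curve}

Fix an elliptic curve $\Gamma$ defined over $\R$. It has infinitely many real
points, and hence real line bundles of every degree. Sections and homomorphisms
are taken over $\C$ unless we call them real. For a vector bundle $F$ on
$\Gamma$ and $u\in\Gamma$, let $F[u]\subseteq H^0(F)^*$ be the space of
functionals that depend only on the value of a section at $u$.

Let $N$ be a line bundle. We regard $z\in H^0(N)\otimes C$ both as a map
$C^*\otimes\cO\to N$ and as a curve $u\mapsto z(u)$ in $C$, where $z(u)$ is
defined up to a nonzero scalar. For $\xi\in H^0(F\otimes N)^*$ define
$z^*\xi\in H^0(F)^*\otimes C$ by
\[
(z^*\xi)(\sigma\otimes\gamma)=\xi(\sigma\otimes z(\gamma)),
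\qquad\sigma\in H^0(F),\ \gamma\in C^*.
\]
Given $\tau$, the equation $\tau=z^*\xi$ is bilinear in the unknowns $z$ and
$\xi$. We now show that it can be replaced by a linear one.

\begin{theo}\label{curve}
Let $F$ be a real vector bundle of rank $f\ge1$ and degree $g$, which over $\C$
is a direct sum of semistable bundles $F_k$. Let $N$ be a real line bundle of
degree $d$. Assume that
\begin{gather}
d>c\ge2,\label{h1}\\
(c+f)(d-1)>(c-1)(g-1),\label{h2}\\
\mu(F_k)>1+\frac{g-d}{f+1}\quad\text{for all }k.\label{h3}
\end{gather}
Let $\Omega\subseteq H^0(N)\otimes C$ be a nonempty Zariski open set, invariant
under nonzero scalars. Then a general real $\tau\in H^0(F)^*\otimes C$ equals
$z^*\xi$ for some real $z\in\Omega$ and some real $\xi\in H^0(F\otimes N)^*$.
\end{theo}

\begin{proof}
By Serre duality, $H^0(F)^*\otimes C=\Ext^1(C^*\otimes\cO,F^*)$ and
$H^0(F\otimes N)^*=\Ext^1(N,F^*)$, and $z^*$ is the pullback of extensions. So
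$\tau$ and $\xi$ define the rows of
\begin{equation}\label{diagram}
\begin{array}{ccccccccc}
0&\to&F^*&\to&E_\tau&\to&C^*\otimes\cO&\to&0\\[2pt]
&&\|&&\ \downarrow{\scriptstyle\beta}&&\ \downarrow{\scriptstyle z}\\[2pt]
0&\to&F^*&\to&X_\xi&\xrightarrow{\ \pi\ }&N&\to&0,
\end{array}
\end{equation}
and $\tau=z^*\xi$ if and only if some $\beta$ makes the diagram commute. We
shall fix the middle bundle of the second row and take $\beta$ as the unknown.

\medskip\noindent\emph{Step 1: choice of the bundle.}
By (A4) there is a complex bundle $X$ of rank $f+1$ and determinant
$N\otimes\det F^*$ that is a direct sum of pairwise nonisomorphic stable bundles
of slope $\frac{d-g}{f+1}$. By \eqref{h3} and (A2), $F\otimes X$ is a direct sum
of semistable bundles of slopes greater than $1$. By (A3), $F^*$ embeds in $X$
as a subbundle. Taking determinants shows that the quotient is $N$. Thus
$X\cong X_\xi$ for some $\xi$. The stated property of $X$ is Zariski open by
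(A4), so it holds for $X_{\xi_0}$ with a real $\xi_0$. From now on
$X=X_{\xi_0}$. This is a real bundle. Let $X=\bigoplus X_i$ be its decomposition
into stable bundles over $\C$, and let $\pi\colon X\to N$ be as in
\eqref{diagram}.

\medskip\noindent\emph{Step 2: $\Hom(X,E_{z^*\xi_0})=0$ for general $z$.}
The bundle $E_{z^*\xi_0}$ is the fiber product of $\pi$ and $z$. Hence
\[
\Hom(X,E_{z^*\xi_0})=\{(\varphi,\psi)\in\End X\oplus\Hom(X,C^*\otimes\cO):\
\pi\varphi=z\psi\}.
\]
The vanishing of this space is an open condition on $z$, so one example
suffices.

By \eqref{h3} we have $\mu(X_i)>\mu(F_k^*)$ for all $k$. Therefore
$X_i\not\subseteq F^*$, that is, $\pi|_{X_i}\ne0$. Choose $p\in\Gamma$ at which
none of the maps $\pi|_{X_i}$ vanishes. Let $K$ be semistable of rank $c-1$ with
$\det K^*=N(-p)$. By \eqref{h1}, $\mu(K^*)=\frac{d-1}{c-1}>1$. So (A3) gives an
exact sequence
\[
0\to K\to C^*\otimes\cO\to N(-p)\to0 .
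\]
Let $z$ be the composite $C^*\otimes\cO\to N(-p)\subset N$, and suppose that
$\pi\varphi=z\psi$. Then $\pi\varphi$ vanishes at $p$. As $\varphi$ acts on each
$X_i$ by a scalar, the choice of $p$ gives $\varphi=0$. So $\psi$ maps $X$ into
$K$. Inequality \eqref{h2} is equivalent to
\[
\mu(X)=\frac{d-g}{f+1}>-\frac{d-1}{c-1}=\mu(K).
\]
Hence $\psi=0$ by (A1).

\medskip\noindent\emph{Step 3: real solutions.}
Choose $z_0\in\Omega$ for which Step 2 applies, and let $\tau_0=z_0^*\xi_0$. By
Serre duality $\Ext^1(E_{\tau_0},X)=0$. By (A5) the set $\mathcal U$ of all
$\tau$ with $\Ext^1(E_\tau,X)=0$ is Zariski open, and the spaces
$\Hom(E_\tau,X)$, $\tau\in\mathcal U$, are the fibers of a vector bundle
$\mathcal V$ over $\mathcal U$.

Let $(\tau,\beta)\in\mathcal V$, and suppose that $\beta|_{F^*}$ is injective on
every fiber. The exterior product identifies $X/\beta(F^*)$ with
$\det X\otimes\det F=N$. So $\beta$ gives a commutative diagram
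\eqref{diagram}, for some $z=z(\beta)$ and $\xi=\xi(\beta)$. Call $(\tau,\beta)$
\emph{admissible} if moreover $z(\beta)\in\Omega$. The admissible pairs form a
Zariski open subset of $\mathcal V$, and there is one over $\tau_0$. The
projection $\mathcal V\to\mathcal U$ is an open map. Hence for general $\tau$
the admissible $\beta$ form a nonempty Zariski open subset of $\Hom(E_\tau,X)$.

If $\tau$ is real, then $\Hom(E_\tau,X)$ is the complexification of a real
vector space. So there is a real admissible $\beta$. Then $z(\beta)$ and
$\xi(\beta)$ are real, and $\tau=z(\beta)^*\xi(\beta)$.
\end{proof}

\begin{corol}\label{points}
Keep the assumptions of Theorem \ref{curve}. Let $u_1,\dots,u_r\in\Gamma$ be
distinct points with $H^0(F\otimes N(-u_1-\dots-u_r))=0$. Then for a general
real $\tau\in H^0(F)^*\otimes C$ there is a real $z\in\Omega$ such that
\[
\tau\in\sum_{l=1}^r F[u_l]\otimes z(u_l).
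\]
\end{corol}

\begin{proof}
A section of $F\otimes N$ is determined by its values at the points $u_l$. So
every $\xi$ lies in $\sum_l(F\otimes N)[u_l]$. The map $z^*$ sends
$(F\otimes N)[u_l]$ into $F[u_l]\otimes z(u_l)$.
\end{proof}

\section{Tangent spaces along an elliptic curve}\label{sec:tangent}

We now describe the configurations to which Proposition \ref{zero} will be
applied. Let $3\le a\le b\le c$. Fix integers $j,d$ with $1\le j\le b$ and
$d>c$, and put
\[
r=a+j+d .
\]
Choose real line bundles $L,M$ of degrees $a,j$ and distinct real points
$u_1,\dots,u_r$. Define a real line bundle $N$ of degree $d$ by
\begin{equation}\label{LMN}
L\otimes M\otimes N=\cO(u_1+\dots+u_r).
\end{equation}
Identify $A=H^0(L)^*$ and $B=B'\oplus B''$ over $\R$, where $B''=H^0(M)^*$ and
$\dim B'=b-j$. Evaluation at $u\in\Gamma$ gives vectors $x(u)\in A$ and
$y(u)\in B''$, up to scalars.

Let $\omega$ be a nonzero real regular differential on $\Gamma$. The residue of
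$\sigma\omega$ at $u_l$ trivializes the fiber at $u_l$ of the bundle
\eqref{LMN}. Choose real trivializations of the fibers of $L,M,N$ at $u_l$ whose
product is this one. For $z\in H^0(N)\otimes C$ they determine vectors
$x_l=x(u_l)$, $y_l=y(u_l)$, $z_l=z(u_l)$, which are real if $z$ is real. The
residue theorem gives
\begin{equation}\label{res}
\sum_{l=1}^r x_l\otimes y_l\otimes z_l=0\qquad\text{for every }z.
\end{equation}
Thus the points $u_l$ are fixed in advance, and no polynomial has to be shown to
have real roots. Obtaining real solutions from a degenerate one in this way is
similar in spirit to Wang's method for pole placement \cite{Wa}.

We need a semistability statement. Its proof uses the familiar device of
invariance under a finite group of translations, cf.\ \cite{EL}.

\begin{prop}\label{ss}
Let $J$ be a line bundle of degree $k$ with $1\le k\le d$. For general points
$v_1,\dots,v_d,t_1,\dots,t_d\in\Gamma$ the bundle
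\[
E_J=\ker\Big(H^0(J)\otimes\cO\to\bigoplus_{i=1}^d\C_{t_i}\Big)
\]
is semistable of slope $-d/k$. Here the map on the fiber $H^0(J)$ over $t_i$ is
evaluation at $v_i$.
\end{prop}

\begin{proof}
Semistability is an open condition, so it is enough to find one example. Let
$t\in\Gamma$ have order $d$, put $t_i=it$, and let $\zeta$ be a primitive $d$-th
root of unity. At a general point of $\Gamma$, with local coordinate $s$, the
space $H^0(J)$ has a basis with leading terms $1,s,\dots,s^{k-1}$. Let $v_i$ be
the point $s=\epsilon\zeta^i$. After rescaling the basis, the evaluation
functionals tend to
\[
e_i=(1,\zeta^i,\dots,\zeta^{(k-1)i})\qquad\text{as }\epsilon\to0 .
\]
By openness again, it suffices to show that the kernel $E\subset\cO^k$ defined
by these functionals is semistable. It has degree $-d$.

Translation by $t$, combined with a diagonal matrix of $d$-th roots of unity,
defines an action of $\Z/d$ on $\cO^k$ that preserves $E$. Suppose that $E$ is
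not semistable. Its maximal destabilizing subbundle $G$ is invariant, so it
descends to the quotient of $\Gamma$ by $\Z/d$. Hence $d$ divides $\deg G$. We
have $\deg G>-d$ because $\mu(G)>-d/k$, and $\deg G\le0$ because
$G\subset\cO^k$. So $\deg G=0$, and $G$ is a nonzero constant subbundle of
$\cO^k$ by (A6). It is annihilated by all the $e_i$. This is impossible, since
the $e_i$ span $(\C^k)^*$.
\end{proof}

\begin{prop}\label{span}
Assume that $\frac da+\frac dj\ge c$. Then the $z\in H^0(N)\otimes C$ for which
\begin{equation}\label{fill}
\sum_{l=1}^r\big(A\otimes y_l\otimes z_l+x_l\otimes B''\otimes z_l
+x_l\otimes y_l\otimes C\big)=A\otimes B''\otimes C
\end{equation}
form a nonempty Zariski open set, invariant under nonzero scalars.
\end{prop}

\begin{proof}
Only the existence of one complex $z$ needs proof. Choose general points
$v_1,\dots,v_d$ and $t_1,\dots,t_d$. By Proposition \ref{ss} and (A2), the
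bundle $E_L\otimes E_M$ is semistable of slope $-\frac da-\frac dj\le-c$. By
(A1), for a general line bundle $P$ of degree $c$ we have
\begin{equation}\label{vanish}
H^0(E_L\otimes E_M\otimes P)=0 .
\end{equation}
Identify $C$ with $H^0(P)^*$, and let $w_i\in C$ be evaluation at $t_i$. Since
the $v_i$ are general, $N(-\sum v_i)$ is a nontrivial line bundle of degree $0$.
So a section of $N$ can take arbitrary values at $v_1,\dots,v_d$. Choose $z$
with $z(v_i)=w_i$ for all $i$.

Let $H$ be a trilinear form that annihilates the left side of \eqref{fill}. The
coordinates of
\begin{equation}\label{three}
H(\,\cdot\,,y(u),z(u)),\qquad H(x(u),\,\cdot\,,z(u)),\qquad H(x(u),y(u),\,\cdot\,)
\end{equation}
are sections of $M\otimes N$, $L\otimes N$ and $L\otimes M$ that vanish at
$u_1,\dots,u_r$. These bundles have degree less than $r$. So the expressions
\eqref{three} vanish identically, and in particular at $u=v_i$.

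Now regard $H$ as a section of $A^*\otimes B''^*\otimes P$, that is, as an
$a\times j$ matrix of sections of $P$. Fix $i$, and use bases of $A$ and $B''$
that begin with $x(v_i)$ and $y(v_i)$. Then the first column and the first row
of the matrix vanish at $t_i$, and its corner entry vanishes identically. Near
$t_i$, the subsheaf $E_L\otimes E_M\otimes P$ consists of the matrices whose
first row and column vanish at $t_i$ and whose corner entry vanishes there to
order at least two. Hence $H\in H^0(E_L\otimes E_M\otimes P)$, and $H=0$ by
\eqref{vanish}.
\end{proof}

\section{Typical ranks of real 3-tensors}\label{sec:typical}

Throughout this section $3\le a\le b\le c\le(a-1)(b-1)$. Put
\[
n=a+b-2,\qquad D=n+c,\qquad\rho=ab/D .
\]
The parameter count is $\rho c=ab-\rho n$. Since $D\le ab-1$, we have $\rho>1$.
Theorem \ref{main} is the conjunction of the two theorems below.

\begin{theo}\label{first}
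$\mtrank(a,b,c)<\rho c+2a$.
\end{theo}

\begin{proof}
Let $\phi(s)=\frac{acs}{s+c}$. Use the notation of \S\ref{sec:tangent} with
\[
j=\Big\lfloor\frac{ab}{a+c}\Big\rfloor,\qquad b'=b-j,\qquad
d=\max\{c+1,\lceil\phi(b')\rceil\}.
\]
Then $1\le j<a$. We first show that $\mtrank(a,b,c)\le r=a+j+d$.

Since $jc\le ab'$, we have
\[
\frac1a+\frac1j\ge\frac1a+\frac{c}{ab'}=\frac{c}{\phi(b')}\ge\frac cd .
\]
So Proposition \ref{span} applies. Let $\Omega$ be the open set it provides.

Take $F=L\otimes B'^*$. It is semistable of slope $a$, with $f=b'$, $g=ab'$,
$H^0(F)^*=A\otimes B'$ and $F[u_l]=x_l\otimes B'$. Condition \eqref{h1} is
clear. From $d-1\ge\frac{c-1}{c}d$ and $d\ge\phi(b')$ we get
$(c+f)(d-1)\ge(c-1)g$, which implies \eqref{h2}. Condition \eqref{h3} reads
$a+d>b'+1$, and this holds as $d>c\ge b$. Finally, by \eqref{LMN} the bundle
$F\otimes N(-\sum u_l)=M^*\otimes B'^*$ has no nonzero sections.

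Write a general real tensor as $\tau=\tau'+\tau''$, with
$\tau'\in A\otimes B'\otimes C$ and $\tau''\in A\otimes B''\otimes C$. Corollary
\ref{points} gives a real $z\in\Omega$ with
$\tau'\in\sum_l x_l\otimes B'\otimes z_l$. Together with \eqref{fill} this shows
that $\tau\in\sum_lT(x_l,y_l,z_l)$. By \eqref{res} and Proposition \ref{zero},
$\tau$ has real border rank at most $r$.

It remains to estimate $r$. Put $S=a+b+c$ and $s_0=\frac{bc}{a+c}$. Then
$\phi(s_0)=abc/S$, and for some $\theta\in[0,1)$
\[
b'=s_0+\theta,\qquad j=\frac{ab}{a+c}-\theta .
\]
Suppose first that $\phi(b')\le c$. Then $ab\le S<2(a+c)$, so $j=1$ and
$r=a+c+2<\rho c+2a$.

Otherwise $d=\lceil\phi(b')\rceil$. Put $\eta=b/S<\frac12$, so that
$\frac{b}{a+c}=\frac{\eta}{1-\eta}$ and $\phi'(s_0)=a(1-\eta)^2$. As $\phi$ is
concave,
\[
r<a+\frac{a\eta}{1-\eta}-\theta+\frac{abc}{S}+\theta\phi'(s_0)+1
\le\frac{abc}{S}+a+\frac{a\eta}{1-\eta}+\max\{1,a(1-\eta)^2\}.
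\]
Also $\rho c-\frac{abc}{S}=\frac{2abc}{SD}\ge2a\eta^2$. So it is enough to check
that
\[
\frac{a\eta}{1-\eta}+\max\{1,a(1-\eta)^2\}\le a+2a\eta^2 .
\]
If $a(1-\eta)^2\ge1$, this follows from $\frac{\eta}{1-\eta}\le2\eta$. If
$a(1-\eta)^2<1$, then $a=3$ and $\eta>0.42$. In that case it follows from
$\frac{\eta}{1-\eta}<1$ and $2a\eta^2>1$.
\end{proof}

In the proof just given, the component $\tau''$ imposed no condition on $z$, and
rounding $j$ down could cost about $a$ terms. For long tensors it is better to
take $j$ a little larger, and to let Theorem \ref{curve} account for $\tau''$ as
well.

\begin{theo}\label{second}
$\mtrank(a,b,c)<\rho c+\rho(\rho+7)$.
\end{theo}

\begin{proof}
By Theorem \ref{first} we may assume that $\rho(\rho+7)<2a$. Since $\rho>1$,
this gives $a>\rho+3$. Put
\[
j=\lfloor\rho\rfloor+4,\qquad f=n+1-j,\qquad g=ab-a-j,\qquad
\lambda=\frac{g-1}{c+f}.
\]
Then $5\le j\le a$. From $a+2\le\frac75a$ and $n<2b$ we get
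\begin{equation}\label{threerho}
(a+2)\frac nD<3\rho .
\end{equation}

Suppose first that $\lambda<1$. This means that $ab-D<a+2$, that is,
$\rho-1<(a+2)/D$. By monotonicity in $c$ and by \eqref{unbal},
\[
\mtrank(a,b,c)\le(a-1)(b-1)+2=\rho c+(\rho-1)n+1<\rho c+3\rho+1,
\]
which is enough.

Now let $\lambda\ge1$, and put $d=\lfloor(c-1)\lambda\rfloor+2$. Then
\eqref{h1} and \eqref{h2} hold. Use the notation of \S\ref{sec:tangent} with
these $j$ and $d$. Let
\[
K_L=\ker(A^*\otimes\cO\to L),\qquad F=(L\otimes B'^*)\oplus(K_L\otimes M).
\]
The bundle $K_L$ has rank $a-1$ and degree $-a$, and it is semistable. Indeed,
let $K$ be semistable of rank $a-1$ with determinant $L^*$. By (A3) there is an
exact sequence $0\to K\to\cO^a\to L\to0$. As $H^0(K)=0$, the induced map
$\C^a\to H^0(L)$ is an isomorphism. Hence $K\cong K_L$. It follows that $F$ has
rank $f$ and degree $g$, and is a direct sum of semistable bundles of slopes $a$
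and $j-\frac{a}{a-1}$. (The first summand is absent if $j=b$.)

To check \eqref{h3}, note that
\begin{equation}\label{lambda}
-a-2\le(\lambda-\rho)(c+f)=\rho(j-1)-a-j-1<a .
\end{equation}
Here we used $\rho>1$ on the left, and $\rho(j-1)\le\rho(\rho+3)<2a$ on the
right. As $c+f\ge2a-1$ and $a\ge5$, we get $\lambda<\rho+\frac59$. Moreover
$g-d<g-1-(c-1)\lambda=(f+1)\lambda$. Therefore
\[
a>j-\frac{a}{a-1}>\rho+\frac74>1+\lambda>1+\frac{g-d}{f+1},
\]
which is \eqref{h3}. By \eqref{LMN}, the bundle
$F\otimes N(-\sum u_l)=(M^*\otimes B'^*)\oplus(K_L\otimes L^*)$ has no nonzero
sections. So Corollary \ref{points} applies, with $\Omega=H^0(N)\otimes C$.

Let $U\subseteq A\otimes B''$ be the span of the tensors $x_l\otimes y_l$. The
space $H^0(K_L\otimes M)$ is the kernel of the multiplication map
$A^*\otimes B''^*\to H^0(L\otimes M)$. Since $r>a+j$, this kernel is the
annihilator of $U$. Hence $H^0(F)^*=(A\otimes B)/U$. As $K_L\otimes M$ is a
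subbundle of $A^*\otimes M$, the space $F[u_l]$ is the image of
$x_l\otimes B'+A\otimes y_l$.

The image of a general real $\tau\in A\otimes B\otimes C$ in $H^0(F)^*\otimes C$
is general. So Corollary \ref{points} gives a real $z$ with
\[
\tau\in U\otimes C+\sum_l(x_l\otimes B'+A\otimes y_l)\otimes z_l
\subseteq\sum_lT(x_l,y_l,z_l).
\]
By \eqref{res} and Proposition \ref{zero}, $\mtrank(a,b,c)\le r$.

Finally, $a+j=ab-g=ab-1-(c+f)\lambda$, so $r\le ab+1-(f+1)\lambda$. Subtracting
$\rho c=ab-\rho n$ gives
\[
r-\rho c\le1+\rho(j-2)+(\rho-\lambda)(f+1).
\]
We have $\frac{f+1}{c+f}\le\frac nD$, because this inequality is equivalent to
$n\le c(j-2)$. So the last term is less than $3\rho$, by \eqref{lambda} and
\eqref{threerho}. Thus $r-\rho c<1+\rho(\rho+2)+3\rho<\rho(\rho+7)$.
\end{proof}

\section{Appendix: Vector bundles on an elliptic curve}

We work over $\C$. The \emph{slope} of a nonzero vector bundle $E$ on $\Gamma$
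is $\mu(E)=\deg E/\rank E$. The bundle is \emph{semistable} if
$\mu(G)\le\mu(E)$ for every nonzero proper subbundle $G$, and \emph{stable} if
all these inequalities are strict. As the canonical bundle of $\Gamma$ is
trivial, Serre duality reads $\Ext^1(E,E')=\Hom(E',E)^*$. The following facts
are standard. See \cite{At,Tu} for elliptic curves, \cite{LP} for semistability,
and \cite[III.12]{Ha} for (A5).

\begin{enumerate}
\item[(A1)] If $E,E'$ are semistable and $\mu(E)>\mu(E')$, then
$\Hom(E,E')=0$. A nonzero map between stable bundles of the same slope is an
isomorphism, and the endomorphisms of a stable bundle are scalars. If $E$ is
semistable and $\mu(E)\le0$, then $H^0(E\otimes P)=0$ for all but finitely many
line bundles $P$ of degree $0$.

\item[(A2)] Duals and tensor products of semistable bundles are semistable.
Semistability is a Zariski open condition in families.

\item[(A3)] A semistable bundle $E$ of slope greater than $1$ is generated by
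its sections, since $H^1(E(-u))=0$ for all $u$. If $E^*\otimes E'$ is generated
by its sections and $\rank E'>\rank E$, then a general map $E\to E'$ is
injective on every fiber. The reason is that the noninjective matrices have
codimension at least $2$, while $\dim\Gamma=1$.

\item[(A4)] For every rank and every determinant there is a bundle that is a
direct sum of pairwise nonisomorphic stable bundles of the same slope. Such a
bundle is semistable. Being of this form is a Zariski open condition in
families: it means that the bundle is semistable and that its Jordan--H\"older
factors are distinct.

\item[(A5)] Let $(G_\tau)$ be an algebraic family of vector bundles on $\Gamma$.
The set where $H^1(G_\tau)=0$ is Zariski open, and over this set the spaces
$H^0(G_\tau)$ form a vector bundle.

\item[(A6)] A bundle that is not semistable has a unique \emph{maximal
destabilizing subbundle}, namely the largest subbundle of maximal slope. A
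subsheaf of $\cO^k$ has degree at most $0$, with equality only if it equals
$V\otimes\cO$ for a subspace $V\subseteq\C^k$.
\end{enumerate}

\end{document}
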